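\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{contexample}{Example 1 (cont'd)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ep}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fr}[1]{\lVert #1\rVert_{\mathrm{F}}}
\newcommand{\Dg}[1]{\lVert #1\rVert_{\mathrm{D}}}

\begin{document}

\title{\bf\large FIXED-EFFECT INFERENCE ON ARBITRARY NETWORKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study least-squares inference on fixed effects in a network regression with independent heteroskedastic errors. Jochmans and Weidner (2019) obtain asymptotic normality when the degree $d_i$ and the product $\lambda_2h_i$ of a global and a local connectivity measure diverge, and estimation of the slopes is negligible. We show that, for the difference between two effects, nothing is needed of the network beyond consistency. On every connected graph, a $t$-statistic based on a new standard error is within $O(\sqrt R)$ of the normal law, where $R$ is the effective resistance between the two vertices. This rate is optimal, and leverages and effects are unrestricted. The result extends to general contrasts. For effects normalized to average to zero, consistency does not suffice, and we find the sharp thresholds for normality and for variance estimation. In particular, normality holds as soon as $d_i$ and $\lambda_2h_i\sqrt{d_i}$ diverge.
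\end{abstract}

\section{Introduction}

Teachers, firms and hospitals are routinely compared through their estimated fixed effects. The data behind such comparisons form a network, with a vertex for each agent and an edge for each observation. These networks are usually sparse. Most students have few teachers, most workers have few employers, and large parts of the graph are joined by few edges. It is therefore important to know how little connectivity is enough for a confidence interval to be valid.

\citet{JW} gave distribution theory for this problem on general graphs. Their Theorem~5 shows that the estimated effect of vertex $i$ is asymptotically normal if its degree $d_i$ diverges and $\lambda_2h_i\to\infty$. Here $\lambda_2$ is the spectral gap of the normalized Laplacian and $h_i$ is a harmonic mean of the degrees of the neighbors of $i$. Under these conditions the estimation error is, to first order, an average of the errors on the edges at $i$. Their standard error is justified under one further connectivity condition.

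Later work obtains robust standard errors from conditions on the leverages. The estimator of \citet{CJN} requires leverages below one half. \citet{KSS} and \citet{J22} allow any leverages that are bounded away from one, but restrict the size of the regression function. In these papers normality rests on a separate condition of Lindeberg type. \citet{K25} measures uncertainty by splitting the data into edge-disjoint spanning subgraphs, whose number is limited by the edge connectivity. For the related, nonlinear, Bradley--Terry model, \citet{HLX} prove normality of estimated differences under a joint condition on the effective resistance and the spectral gap.

In this paper we show that, for differences of effects, conditions on the spectral gap, the degrees, the leverages and the size of the effects can all be dropped. If least squares is consistent for $\alpha_i-\alpha_j$, then it is asymptotically normal and its variance can be estimated under unknown heteroskedasticity. We prove a Berry--Esseen bound of optimal order for the resulting $t$-statistic. The same bound covers every contrast within a group of vertices, of any size, whose pairwise differences are precisely estimated. The rest of the graph may be arbitrary.

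We then turn to the parameter of \citet{JW}, the deviation of $\alpha_i$ from the degree-weighted average of all effects. That average involves poorly connected vertices, and consistency no longer implies normality. We show that $\lambda_2h_i\to\infty$ can be weakened to $\lambda_2h_i\sqrt{d_i}\to\infty$. A valid $t$-test exists whenever the estimator is consistent and $\lambda_2\vol/d_i\to\infty$, where $\vol\geq d_ih_i$ is the sum of all degrees. Neither of these two divergence conditions can be relaxed to a positive lower bound. As in \citet{JW}, the limit results concern designs in which estimation of the slope coefficients has a negligible effect on the variance.

Our approach uses the familiar identification of least-squares variances with effective resistances \citep[see, e.g.,][]{BH}, and the decomposition of an electrical current into random paths \citep[Chapter~3]{LP}. \citet{Davies} use this decomposition to attribute estimates in network meta-analysis to their sources. For a difference, normality with known variance follows easily from the maximum principle for potentials. The main work lies in the standard error. We sum products of residuals over pairs of intersecting paths, much as one sums over dependent pairs of observations in \citet{Conley}. We prove that this works on every graph, even though individual residuals may say almost nothing about individual errors.

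Section~2 sets out the model and the path decomposition. Section~3 states the results. Section~4 illustrates them and Section~5 concludes. All proofs are in the supplementary material.

\section{Network regression and electrical currents}

\subsection{Data and model}

Let $\mathcal G=(V,E)$ be a connected multigraph without loops, with $n$ vertices and $m$ edges. Edge $e$ has a weight $w_e\in(0,1]$, a tail $e^-$ and a head $e^+$. The upper bound on the weights is a choice of scale, and no lower bound is imposed. Row $e$ of the $m\times n$ incidence matrix $B$ has $\sqrt{w_e}$ in column $e^-$, $-\sqrt{w_e}$ in column $e^+$, and zeros elsewhere. The Laplacian is $L:=B'B$, and we write
\[
\En(f):=f'Lf=\sum_e w_e(f_{e^-}-f_{e^+})^2 .
\]
Let $A_{ij}$ be the total weight of the edges between $i$ and $j$, and set
\[
d_i:=\sum_jA_{ij},\qquad \vol:=\sum_id_i,\qquad h_i:=\Big(\frac1{d_i}\sum_j\frac{A_{ij}^2}{d_j}\Big)^{-1}.
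\]
With $D:=\mathrm{diag}(d_1,\dots,d_n)$, let $\lambda_2\in(0,2]$ be the smallest non-zero eigenvalue of $D^{-1/2}LD^{-1/2}$. The $i$th unit vector is $\mathbf e_i$, the Moore--Penrose inverse of $L$ is $L^\dagger$, and
\[
R_{ij}:=(\mathbf e_i-\mathbf e_j)'L^\dagger(\mathbf e_i-\mathbf e_j)
\]
is the effective resistance between $i$ and $j$.

The model is
\[
y=B\alpha+X\beta+u .
\]
The graph and the $m\times p$ matrix $X$ are non-random, and $\mathrm{rank}(B,X)=n-1+p$. We allow $p=0$. Throughout, the errors are independent and satisfy
\begin{equation}\label{eq:errors}
\E u_e=0,\qquad \E u_e^2\geq 1/K,\qquad \E u_e^4\leq K .
\end{equation}
These are the error conditions of \citet[Theorem~5]{JW}. The letter $C$ denotes constants that depend only on $K$.

We consider contrasts $c'\alpha$, where $c\ne0$ sums to zero. After rescaling we may write $c=\mu-\pi$ for two probability vectors $\mu$ and $\pi$ on $V$. Let $v$ solve $Lv=c$ and $\pi'v=0$, and put
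\[
a:=Bv,\qquad r:=\lVert a\rVert^2=\En(v)=c'v .
\]
The vector $a$ is the solution of $B'a=c$ with the smallest norm. If $\beta$ is known, the least-squares error is $a'u$, and $r$ is its variance when all errors have variance one. For $c=\mathbf e_i-\mathbf e_j$ we have $r=R_{ij}$.

Let $P:=BL^\dagger B'$ and $M_B:=I_m-P$. When $\beta$ is estimated, the least-squares estimator $\check\alpha$ satisfies
\begin{equation}\label{eq:acheck}
c'\check\alpha-c'\alpha=\check a'u,\qquad \check a:=a-M_BX(X'M_BX)^{-1}X'a .
\end{equation}
The two terms in $\check a$ are orthogonal, so that
\[
\lVert\check a\rVert^2=(1+\kappa)r,\qquad \kappa:=a'X(X'M_BX)^{-1}X'a/r .
\]
Thus $\kappa$ is the relative increase in variance caused by the covariates. It can be computed from the design and is zero when $p=0$. Our limit results take $\kappa\to0$.\footnote{Some restriction on $X$ is unavoidable. Take two vertices joined by $N$ edges, and one covariate that equals $1+N^{1/4}$ on the first edge and $1$ on the others. The estimated difference is consistent, but its error is $-N^{-1/4}u_1+O_p(N^{-1/2})$.}

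\begin{example}[Parallel paths]
Join $i$ and $j$ by $N$ disjoint paths, each with $k\geq2$ edges of unit weight. Then $R_{ij}=k/N$, so $\alpha_i-\alpha_j$ is consistently estimated if $k=o(N)$. Since $h_i=2$, the product $\lambda_2h_i$ is bounded. Every observation has leverage $1-(N-1)/(Nk)$, which tends to one as $k\to\infty$. \hfill$\square$
\end{example}

\subsection{Currents and paths}

Reversing an edge changes the sign of the corresponding row of $(y,B,X,u)$ and leaves the estimator unchanged. We may therefore orient the edges so that $a_e\geq0$. The current through $e$ is
\[
\theta_e:=\sqrt{w_e}\,a_e=w_e(v_{e^-}-v_{e^+})\geq0 ,
\]
and the equation $Lv=\mu-\pi$ says that, at each vertex $x$,
\[
\tau_x:=\mu_x+\sum_{e:\,e^+=x}\theta_e=\pi_x+\sum_{e:\,e^-=x}\theta_e .
\]
Draw a starting vertex $S$ from $\mu$. From a vertex $x$, follow the outgoing edge $e$ with probability $\theta_e/\tau_x$, and stop with probability $\pi_x/\tau_x$. The potential $v$ falls strictly at each step, so the walk stops at some vertex $T$. Let $\Gamma$ be its path, and define $F\in\mathbb R^m$ and $\ell\ge 0$ by
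\[
F_e:=w_e^{-1/2}\,\one\{e\in\Gamma\},\qquad \ell:=a'F .
\]
A tilde denotes an independent copy, and $I$ is the indicator that $\Gamma$ and $\tilde\Gamma$ share an edge. Shared edges occur in the same order on both paths, because $v$ decreases along each. We use $\Pp$ and $\Ep$ for this auxiliary randomness, which does not involve the outcomes.

\begin{lemma}[Path decomposition]\label{lem:paths}\leavevmode
\begin{enumerate}
\item[(i)] $T$ has law $\pi$, $\Ep F=a$, $B'F=\mathbf e_S-\mathbf e_T$, and $\ell=v_S-v_T$.
\item[(ii)] $\Ep(I\mid\Gamma)\leq\ell$ and $\Ep\ell=\Ep(F'\tilde F)=r$.
\item[(iii)] Condition on the event that the first shared edge is $g$. Then the segment of $\Gamma$ from $g$ onward is independent of $\tilde\Gamma$, and has the same law as the corresponding segment of $\tilde\Gamma$. The same is true of the segment up to $h$ given that the last shared edge is $h$, and of the segment from $g$ to $h$ given both events. Segments include the edges that delimit them.
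\end{enumerate}
\end{lemma}

\noindent
For a difference, and without covariates, each path gives an unbiased estimator $F'y$ of $\alpha_i-\alpha_j$, and least squares is the average of these estimators. Here $\ell=R_{ij}$ on every path. By (ii), each path estimator is independent of all but a fraction $R_{ij}$ of the others.

\section{Normal approximation and standard errors}

\subsection{Studentization}

Let $s^2:=\var(c'\check\alpha)$ and let $\check u$ be the vector of least-squares residuals. For a symmetric, non-random $m\times m$ matrix $Q$, define
\[
W:=\frac{c'\check\alpha-c'\alpha}{s},\qquad \check s_Q^2:=\check u'Q\check u,\qquad t_Q:=\frac{c'\check\alpha-c'\alpha}{\check s_Q},
\]
with $t_Q:=0$ if $\check s_Q^2\leq0$. The laws of these statistics do not depend on $\alpha$ or $\beta$. For a random variable $Z$ let $\dist(Z):=\sup_z|\mathbb P(Z\leq z)-\Phi(z)|$, where $\Phi$ is the standard normal distribution function. We measure the quality of $Q$ by
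\[
\delta(Q):=\frac1r\Big(\Fr{M_BQM_B}+\sum_e\big|(M_BQM_B)_{ee}-a_e^2\big|\Big),
\]
where $\Fr{\cdot}$ is the Frobenius norm. The first term controls the standard deviation of $\check s_Q^2$ and the second controls its bias.

\begin{theorem}[Studentization]\label{thm:student}
For every $Q$,
\[
\dist(W)+\dist(t_Q)+\Big\{\E\Big(\frac{\check s_Q^2}{s^2}-1\Big)^2\Big\}^{1/2}
\leq C\big(\sqrt{1+p}\;\delta(Q)+\sqrt\kappa\big).
\]
\end{theorem}

\noindent
The theorem reduces inference to a question about the graph, namely whether $\delta$ can be made small. Let $Q_*$ be a minimizer of $\delta$. It solves a convex program that involves only $B$ and $c$, and is a variant of the minimum-norm estimator of \citet{Rao} in which bias is allowed.

\subsection{Contrasts of individual effects}

The path decomposition suggests the explicit choice
\begin{equation}\label{eq:pathest}
Q_\circ:=\Ep\big(I\,F\tilde F'\big),\qquad\text{that is,}\qquad
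\check s_{Q_\circ}^2=\Ep\big[I\,(F'\check u)(\tilde F'\check u)\big].
\end{equation}
This estimator has no tuning parameter and can be evaluated by simulating pairs of paths. Its accuracy is governed by
\[
R:=\frac{\Ep(\ell\,R_{ST})}{\Ep\ell}\;\leq\;\max\{R_{xy}:\mu_x>0,\ \pi_y>0\},
\]
an average resistance between the vertices that are being compared. For the difference $\alpha_i-\alpha_j$ we have $R=R_{ij}$.

\begin{theorem}[Inference on any graph]\label{thm:contrast}
For every connected graph and every contrast, $\delta(Q_\circ)\leq7\sqrt R+R$. Consequently,
\[
\dist(W)+\dist(t_{Q_\circ})\leq C\big(\sqrt{(1+p)R}+\sqrt\kappa\big).
\]
\end{theorem}

\begin{corollary}[Consistency suffices]\label{cor:consistency}
Consider any sequence of connected graphs and vertex pairs $i\neq j$, with $c=\mathbf e_i-\mathbf e_j$, $p=O(1)$ and $\kappa\to0$. The estimator $\check\alpha_i-\check\alpha_j$ is consistent if and only if $R_{ij}\to0$. In that case
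\[
\check s^2_{Q_\circ}/s^2\overset{p}{\to}1,\qquad t_{Q_\circ}\overset{d}{\to}N(0,1),
\]
uniformly over $\alpha$, $\beta$ and the error distributions in \eqref{eq:errors}.
\end{corollary}

\noindent
The neighbors of $i$ and $j$ need not be consistently estimable, and $\lambda_2$ may vanish at any rate. More generally, if all resistances within a set of vertices tend to zero uniformly, Theorem~\ref{thm:contrast} applies to all contrasts supported on that set, whatever its size.

\begin{contexample}
The path $\Gamma$ is uniform on the $N$ paths, and $I=1$ only if $\Gamma=\tilde\Gamma$. So \eqref{eq:pathest} is the variance estimator that clusters by path. It gives valid inference throughout the range $k=o(N)$. \hfill$\square$
\end{contexample}

\subsection{Normalized effects}

Now let $\mu=\mathbf e_i$ and $\pi\ne\mathbf e_i$, so that $c'\alpha$ is the effect of vertex $i$ under the normalization $\pi'\alpha=0$. If $\pi$ puts mass on vertices of low degree, then $R$ need not be small even when $r$ is. What matters in this case is the smallest constant $\omega$ such that
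\begin{equation}\label{eq:poincare}
\sum_x\pi_x(f_x-\pi'f)^2\leq\omega\,\En(f)\qquad\text{for all }f\in\mathbb R^n .
\end{equation}
If $\pi$ is concentrated on one reference vertex, then $\omega=0$. For the normalization $\pi_x=d_x/\vol$ of \citet{JW}, the variational characterization of $\lambda_2$ gives $\omega=1/(\lambda_2\vol)$.

\begin{theorem}[Normalized effects]\label{thm:level}
For every connected graph and every $\pi$,
\[
\dist(W)\leq C\Big(\sqrt r+\frac{\omega}{\sqrt r}+\sqrt\kappa\Big),
\qquad
\delta(Q_*)\leq C\Big(\sqrt r+\sqrt{\frac\omega r}\,\Big).
\]
\end{theorem}

\noindent
With $p=O(1)$ and $\kappa\to0$, a consistent estimator is therefore asymptotically normal if $\omega=o(\sqrt r)$, and it yields a valid $t$-test if $\omega=o(r)$. The next result expresses this through degrees and the spectral gap.

\begin{corollary}[Degree normalization]\label{cor:degree}
Let $\pi_x=d_x/\vol$. Then $\vol\geq d_ih_i$, and
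\begin{align}
\dist(W)&\leq \frac{C}{\sqrt{d_i}}\Big(1+\frac1{\lambda_2h_i}\Big)+C\sqrt\kappa,\label{eq:degW}\\
\dist(t_{Q_*})&\leq C\sqrt{1+p}\,\Big(\frac1{d_i}+\frac1{\lambda_2d_ih_i}+\frac{d_i}{\lambda_2\vol}\Big)^{1/2}+C\sqrt\kappa .\label{eq:degt}
\end{align}
\end{corollary}

\noindent
Under the assumptions of \citet[Theorem~5]{JW}, their Theorem~3 gives $\kappa\to0$, and their Theorem~4 shows that $s^2$ is asymptotically equivalent to their first-order variance.\footnote{We read their non-collinearity measure $\rho$ as the smallest eigenvalue of $(X'X)^{-1/2}X'M_BX(X'X)^{-1/2}$, which is the quantity their proofs use.} So \eqref{eq:degW} contains their limit theorem, supplies a rate, and allows $\lambda_2$ to be smaller by a factor $\sqrt{d_i}$. For fixed $p$, \eqref{eq:degt} gives a valid $t$-test under their assumptions without any further connectivity condition. It continues to do so in many networks where $\lambda_2h_i\to0$.

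\subsection{Sharpness}

We write $\asymp$ for equality up to absolute positive constants.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $p=0$ and $K\geq8$. There is an absolute constant $c_0>0$ for which the following hold.
\begin{enumerate}
\item[(i)] For every even $N$ there are a graph, a pair with $R_{ij}=1/N$, and errors satisfying \eqref{eq:errors} such that $\dist(t_Q)\geq c_0\sqrt{R_{ij}}$ for every $Q$.
\item[(ii)] For all integers $N\geq16$ and $k\in[N^{1/2},N^{3/4}]$ there is a simple unweighted graph with a vertex $i$ such that, under the degree normalization,
\[
d_i\asymp h_i\asymp N,\qquad \vol\asymp N^2,\qquad \lambda_2\asymp k^{-2},\qquad r\asymp N^{-1},\qquad \omega\asymp k^2/N^2 ,
\]
and $\dist(W)\geq c_0k^2/N^{3/2}$ for some i.i.d.\ errors satisfying \eqref{eq:errors}.
\item[(iii)] Along any sequence of the graphs in (ii), no function $\hat s^2$ of the data satisfies $\hat s^2/s^2\overset{p}{\to}1$ uniformly over the errors in \eqref{eq:errors} and the effects with $\max_x|\alpha_x|\leq2$.
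\end{enumerate}
\end{theorem}

\noindent
Part (i) shows that the order $\sqrt R$ in Theorem~\ref{thm:contrast} cannot be improved. The lower bound in (ii) matches \eqref{eq:degW} and the first bound of Theorem~\ref{thm:level} for every $k$. At $k\asymp N^{3/4}$ we have $\lambda_2h_i\sqrt{d_i}\asymp1$ and $\omega\asymp\sqrt r$, and the estimator converges at the parametric rate without being asymptotically normal. At $k\asymp N^{1/2}$ we have $\lambda_2\vol/d_i\asymp1$ and $\omega\asymp r$, and the estimator is asymptotically normal but its variance cannot be estimated. Hence both thresholds in Theorem~\ref{thm:level} are sharp. We do not claim that the exponent on $\omega/r$ in its second bound is optimal.

\section{Illustrations}

\subsection{Two-way models}

Consider an unweighted student--teacher graph in which each student is observed at most $k$ times. Every teacher has $h_i\leq k$ in this graph, so $\lambda_2h_i$ stays bounded however many students there are. Theorem~\ref{thm:contrast} applies directly, without a projection onto the teachers. Two teachers can be compared by a $t$-test as soon as the resistance between them is small. Adding further schools to the data cannot increase that resistance, although it may drive $\lambda_2$ to zero.

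For their projected teacher graph, \citet{JW} report $\lambda_2=.0039$, a median $h_i$ of $5.48$, and $11{,}945$ teachers with mean degree $13.87$. These figures give $\lambda_2h_i\approx.02$ at the median, but $\omega\approx.0015$. The average of $r$ over teachers is about $.35$. At these values our bounds are dominated by $\sqrt r$, and the terms in $\omega$ are small by comparison.

\subsection{Regular graphs}

In a simple $d$-regular graph, $h_i=d$ and $\vol=nd$. The condition of \citet{JW} is $\lambda_2d\to\infty$. If $n\geq d^2$, $p=O(1)$ and $\kappa\to0$, then \eqref{eq:degt} gives a valid $t$-test for the normalized effect whenever $\lambda_2d^2\to\infty$. The hypercube, which has $\lambda_2d=2$, satisfies the second condition and violates the first.

\section{Conclusion}

With independent errors and negligible noise from the slopes, any network that delivers a consistent least-squares estimate of a difference of fixed effects also supports a heteroskedasticity-robust $t$-test for it. The effective resistance is the only feature of the graph that enters the error bound. Global connectivity matters when an effect is measured against an average over the whole network. For that case we have found two sharp thresholds, one for normality and a more demanding one for estimation of the variance.

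\begin{thebibliography}{99}\small
\bibitem[Barooah and Hespanha(2008)]{BH} Barooah, P. and J.~P. Hespanha (2008). Estimation from relative measurements: Electrical analogy and large graphs. \emph{IEEE Transactions on Signal Processing} 56, 2181--2193.
\bibitem[Cattaneo et al.(2018)]{CJN} Cattaneo, M.~D., M.~Jansson, and W.~K. Newey (2018). Inference in linear regression models with many covariates and heteroscedasticity. \emph{Journal of the American Statistical Association} 113, 1350--1361.
\bibitem[Chen and Shao(2007)]{CS} Chen, L.~H.~Y. and Q.-M. Shao (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13, 581--599.
\bibitem[Conley(1999)]{Conley} Conley, T.~G. (1999). GMM estimation with cross sectional dependence. \emph{Journal of Econometrics} 92, 1--45.
\bibitem[Davies et al.(2022)]{Davies} Davies, A.~L., T.~Papakonstantinou, A.~Nikolakopoulou, G.~R\"ucker, and T.~Galla (2022). Network meta-analysis and random walks. \emph{Statistics in Medicine} 41, 2091--2114.
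\bibitem[Han et al.(2026)]{HLX} Han, R., Y.~Luo, and Y.~Xu (2026). Bradley--Terry model under general comparison graphs. arXiv:2610.06237.
\bibitem[Jochmans(2022)]{J22} Jochmans, K. (2022). Heteroscedasticity-robust inference in linear regression models with many covariates. \emph{Journal of the American Statistical Association} 117, 887--896.
\bibitem[Jochmans and Weidner(2019)]{JW} Jochmans, K. and M.~Weidner (2019). Fixed-effect regressions on network data. \emph{Econometrica} 87, 1543--1560. arXiv:1608.01532.
\bibitem[Kline(2025)]{K25} Kline, P. (2025). Branching fixed effects: A proposal for communicating uncertainty. arXiv:2512.08101.
\bibitem[Kline et al.(2020)]{KSS} Kline, P., R.~Saggio, and M.~S{\o}lvsten (2020). Leave-out estimation of variance components. \emph{Econometrica} 88, 1859--1898.
\bibitem[Lyons and Peres(2016)]{LP} Lyons, R. and Y.~Peres (2016). \emph{Probability on Trees and Networks}. Cambridge University Press.
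\bibitem[Rao(1970)]{Rao} Rao, C.~R. (1970). Estimation of heteroscedastic variances in linear models. \emph{Journal of the American Statistical Association} 65, 161--172.
\bibitem[Saranurak and Wang(2019)]{SW} Saranurak, T. and D.~Wang (2019). Expander decomposition and pruning: Faster, stronger, and simpler. \emph{Proceedings of the 30th ACM--SIAM Symposium on Discrete Algorithms}, 2616--2635.
\end{thebibliography}

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\begin{center}
{\bf\large SUPPLEMENTARY MATERIAL}
\end{center}

\section{Proofs}

For a square matrix $G$ let $\Dg G:=\sum_e|G_{ee}|$. This seminorm is at most the sum of the singular values of $G$. In particular $\Dg{xz'}\leq\lVert x\rVert\,\lVert z\rVert$, and $\Dg G\leq\sqrt{\mathrm{rank}\,G}\,\Fr G$. For random variables, $\lVert\cdot\rVert_2$ and $\lVert\cdot\rVert_4$ are the $L^2$ and $L^4$ norms.

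\paragraph{PROOF OF LEMMA \ref{lem:paths} (PATH DECOMPOSITION)}\mbox{}\newline
Induction over the vertices in decreasing order of $v$ shows that the walk visits $x$ with probability $\tau_x$. It therefore uses $e$ with probability $\theta_e$ and stops at $x$ with probability $\pi_x$. This gives the law of $T$ and $\Ep F=a$. The identity $B'F=\mathbf e_S-\mathbf e_T$ is a telescoping sum, and $\ell=v'B'F$. Since $w_e\leq1$, we have $I\leq F'\tilde F$, and (ii) follows from $\Ep\tilde F=a$.

For (iii), the probability of a path is a product of a factor for its start, one factor for each edge, and a factor for its end. Conditional on both paths containing $g$, their two segments before $g$ and their two segments from $g$ onward are thus mutually independent, and the latter two have the same law. The edge $g$ is the first shared edge exactly when the two segments before $g$ share no edge. Conditioning on this does not affect the other two segments. The remaining cases follow in the same way, by cutting the paths at $h$, or at both $g$ and $h$. \qed

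\paragraph{PROOF OF THEOREM \ref{thm:student} (STUDENTIZATION)}\mbox{}\newline
\emph{Covariates.} Let $\Pi$ be the orthogonal projector onto the $p$ columns of $M_BX$, and let $G_0:=M_BQM_B$. As $\check u=M_B(I_m-\Pi)u$, we have $\check s_Q^2=u'Gu$ for $G:=(I_m-\Pi)G_0(I_m-\Pi)$. Clearly $\Fr G\leq\Fr{G_0}$. The difference $G_0-G=\Pi G_0+(I_m-\Pi)G_0\Pi$ is a sum of two matrices of rank at most $p$, so $\Dg{G-G_0}\leq2\sqrt p\,\Fr{G_0}$. Also, $\lVert\check a-a\rVert^2=\kappa r$ gives $\sum_e|\check a_e^2-a_e^2|\leq(2\sqrt\kappa+\kappa)r$. Hence
\[
\eta:=\frac{\Fr G+\sum_e|G_{ee}-\check a_e^2|}{\lVert\check a\rVert^2}\leq(1+2\sqrt p)\,\delta(Q)+3\sqrt\kappa .
\]
It suffices to bound each of the three terms in the theorem by $C\eta$.

\emph{The variance estimator.} Write $\sigma_e^2:=\E u_e^2$, so that $s^2=\sum_e\check a_e^2\sigma_e^2\geq\lVert\check a\rVert^2/K$. By independence,
\[
\E(u'Gu)-s^2=\sum_e(G_{ee}-\check a_e^2)\sigma_e^2,\qquad
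\var(u'Gu)=\sum_eG_{ee}^2\var(u_e^2)+2\sum_{e\neq f}G_{ef}^2\sigma_e^2\sigma_f^2 .
\]
So $Y:=\check s_Q^2/s^2-1$ satisfies $\lVert Y\rVert_2\leq C\eta$. Let $Y_e$ be $Y$ with $u_e$ replaced by zero. Then $s^2(Y-Y_e)=G_{ee}u_e^2+2u_e\sum_{f\neq e}G_{ef}u_f$, and therefore
\[
\sum_e\lVert Y-Y_e\rVert_2^2\leq C\Fr G^2/s^4\leq C\eta^2 .
\]

\emph{Normal approximation.} By \eqref{eq:acheck}, $W=\sum_e\xi_e$ with $\xi_e:=\check a_eu_e/s$. By the Cauchy--Schwarz and triangle inequalities,
\[
\sum_e\E|\xi_e|^3\leq C\frac{\sum_e|\check a_e|^3}{\lVert\check a\rVert^3}\leq C\frac{(\sum_e\check a_e^4)^{1/2}}{\lVert\check a\rVert^2}\leq C\eta .
\]
We use Theorem~2.1 of \citet{CS}. It implies that, for a sum $W=\sum_e\xi_e$ of unit variance whose terms are centered functions of the independent variables $u_e$, for any function $\Delta$ of $u$, and for any functions $\Delta_e$ of $(u_f)_{f\neq e}$,
\begin{equation}\label{eq:CS}
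\dist(W+\Delta)\leq6.1\sum_e\E|\xi_e|^3+\E|W\Delta|+\sum_e\E|\xi_e(\Delta-\Delta_e)| .
\end{equation}
Taking $\Delta=\Delta_e=0$ gives $\dist(W)\leq C\eta$.

Next let $\varphi(x):=(1+x)^{-1/2}-1$ on $[-\frac12,\frac12]$, extended continuously by constants. It is $\sqrt2$-Lipschitz and $\varphi(0)=0$. Set $W_e:=W-\xi_e$, $\Delta:=W\varphi(Y)$ and $\Delta_e:=W_e\varphi(Y_e)$. Then $t_Q=W+\Delta$ outside the event $|Y|>\frac12$, which has probability at most $2\lVert Y\rVert_2$. By \eqref{eq:errors}, $\lVert W\rVert_4\leq C$ and $\sum_e\lVert\xi_e\rVert_4^2\leq C$. Thus $\E|W\Delta|\leq C\lVert Y\rVert_2$. Further, $\Delta-\Delta_e=\xi_e\varphi(Y)+W_e(\varphi(Y)-\varphi(Y_e))$, and $\lVert\xi_eW_e\rVert_2\leq\lVert\xi_e\rVert_2$ by independence. It follows that
\[
\sum_e\E|\xi_e(\Delta-\Delta_e)|\leq\sqrt2\,\lVert Y\rVert_2\sum_e\lVert\xi_e\rVert_4^2+\sqrt2\sum_e\lVert\xi_e\rVert_2\lVert Y-Y_e\rVert_2\leq C\eta .
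\]
Now \eqref{eq:CS} gives $\dist(t_Q)\leq C\eta$. \qed

\paragraph{PROOF OF THEOREM \ref{thm:contrast} (INFERENCE ON ANY GRAPH)}\mbox{}\newline
Write $Q=Q_\circ$. If $F_e\tilde F_e\neq0$, then $I=1$. Hence
\[
Q_{ee}=a_e^2,\qquad 0\leq Q_{ef}\leq a_ea_f .
\]
We have $\lVert PF\rVert^2=R_{ST}$ by Lemma~\ref{lem:paths}(i), and so $\ell^2=(a'PF)^2\leq rR_{ST}$. Lemma~\ref{lem:paths}(ii) gives
\begin{equation}\label{eq:PF}
\Ep\big(I\lVert PF\rVert^2\big)\leq\Ep(\ell R_{ST})=rR .
\end{equation}
Using the symmetry between the two paths,
\begin{equation}\label{eq:frob}
\Fr{M_BQM_B}^2\leq\Fr Q^2\leq a'Qa=\Ep(I\ell\tilde\ell)\leq\Ep(I\ell^2)\leq r^2R .
\end{equation}

It remains to bound the diagonal of $M_BQM_B-Q=PQP-PQ-QP$. By \eqref{eq:PF},
\begin{equation}\label{eq:PQP}
\Dg{PQP}\leq\Ep\big(I\lVert PF\rVert\,\lVert P\tilde F\rVert\big)\leq rR .
\end{equation}
The matrix $QP=\Ep[IF(P\tilde F)']$ needs more care, since long paths make $\lVert F\rVert$ large. On $\{I=1\}$ let $g$ and $h$ be the first and last shared edges. Let $F^1$, $F^2$ and $F^3$ be the restrictions of $F$ to the segment from $g$ onward, the segment up to $h$, and the segment from $g$ to $h$. Define $\tilde F^k$ likewise. Each of the segments contains all shared edges, so
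\[
F=F^1+F^2-F^3,\qquad (F^k)'\tilde F^k=F'\tilde F\quad(k=1,2,3).
\]
Let $f^1$, $f^2$ and $f^3$ be the conditional means of $F^1$ given $g$, of $F^2$ given $h$, and of $F^3$ given $(g,h)$, all on $\{I=1\}$. By Lemma~\ref{lem:paths}(iii),
\[
\Ep\big[IF^k(P\tilde F)'\big]=\Ep\big[If^k(P\tilde F)'\big],\qquad
\Ep\big(I\lVert f^k\rVert^2\big)=\Ep\big[I(F^k)'\tilde F^k\big]=r .
\]
The Cauchy--Schwarz inequality and \eqref{eq:PF} now give
\begin{equation}\label{eq:QP}
\Dg{PQ}=\Dg{QP}\leq\sum_{k=1}^3\Ep\big(I\lVert f^k\rVert\,\lVert P\tilde F\rVert\big)\leq3r\sqrt R .
\end{equation}
Together, \eqref{eq:frob}--\eqref{eq:QP} yield $\delta(Q)\leq7\sqrt R+R$. The second claim follows from Theorem~\ref{thm:student} if $R\leq1$, and is trivial otherwise. \qed

\paragraph{PROOF OF COROLLARY \ref{cor:consistency} (CONSISTENCY SUFFICES)}\mbox{}\newline
The variance $s^2$ lies between two constant multiples of $(1+\kappa)R_{ij}$, so $R_{ij}\to0$ implies consistency. Conversely, $\E W^4\leq C$ and the Paley--Zygmund inequality give $\mathbb P(|W|\geq\frac12)\geq1/C$. Consistency therefore forces $s\to0$, and so $R_{ij}\to0$. The rest follows from Theorems~\ref{thm:student} and~\ref{thm:contrast}. \qed

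\paragraph{PROOF OF THEOREM \ref{thm:level} (NORMALIZED EFFECTS)}\mbox{}\newline
For a function $f$ on $V$ write $\pi(f):=\pi'f$; products of functions are pointwise. Here $S=i$, $\pi(v)=0$ and $v_i=c'v=r$. With \eqref{eq:poincare} this gives
\begin{equation}\label{eq:level}
\ell=r-v_T,\qquad \Ep v_T=0,\qquad \Ep v_T^2\leq\omega r .
\end{equation}

\emph{Normality.} The drops in potential along $\Gamma$ are positive and sum to $\ell$. Hence
\[
\sum_ea_e^3=\Ep\sum_ea_e^2F_e=\Ep\sum_{e\in\Gamma}\sqrt{w_e}\,(v_{e^-}-v_{e^+})^2\leq\Ep\ell^2\leq r^2+\omega r .
\]
It follows that $\sum_e|\check a_e|^3\leq4(r^2+\omega r)+4(\kappa r)^{3/2}$. For $\kappa\leq1$ the first bound now follows from \eqref{eq:CS} with $\Delta=\Delta_e=0$. For $\kappa>1$ it is trivial.

\emph{Variance estimation.} We construct a matrix $Q$ with $\delta(Q)\leq C(\sqrt r+\varepsilon)$, where $\varepsilon:=\sqrt{\omega/r}$. Since $\delta(0)=1$, we may assume $r\leq1$ and $\varepsilon\leq1/18$. If $\omega=0$, then $\pi$ is a point mass and Theorem~\ref{thm:contrast} applies with $R=r$. So let $\omega>0$.

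Put $\zeta:=4\varepsilon r$. Call an edge \emph{high} if $v_{e^-}>\zeta$ and \emph{low} otherwise. On any path, the high edges precede the low edges. Let $B_0$ be $B$ with the rows of the high edges set to zero, and let $\En_0(f):=\lVert B_0f\rVert^2$. The plan is to extend each path, using only low edges, so that all paths end in the same distribution.

\emph{Step 1: most of the graph is well connected through low edges.} We find a set $U\subset\{x:\pi_x>0,\ v_x\geq-r\}$ such that
\begin{equation}\label{eq:prune}
\pi(V\setminus U)\leq9\varepsilon,\qquad
\min_{b\in\mathbb R}\sum_{x\in U}\pi_x(f_x-b)^2\leq8\omega\,\En_0(f)\quad\text{for all }f .
\end{equation}
This is a spectral analogue of expander pruning \citep{SW}. We begin with a truncation of the potential, a device also used by \citet{HLX}. Let $\psi:=\min\{1,(2v/\zeta-1)_+\}$. It is a non-decreasing, $(2/\zeta)$-Lipschitz function of $v$, so
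\[
\omega\,\En(\psi)\leq\frac{2\omega}\zeta\,\psi'Lv=\frac{2\omega}\zeta\,(\psi_i-\pi(\psi))\leq\frac\varepsilon2 .
\]
By \eqref{eq:level} and Chebyshev's inequality, $\pi(\psi>0)\leq\frac14$. So $\pi(\psi)^2\leq\frac14\pi(\psi^2)$, and \eqref{eq:poincare} gives $\pi(\psi^2)\leq\varepsilon$.

Let $\chi$ minimize $\pi(1-\chi^2)+2\omega\En(\chi)$ over the compact set of functions $\chi:V\to[0,1]$ that vanish on $\{v>\zeta\}$. The function $1-\psi^2$ is admissible, and so
\[
\pi(1-\chi^2)\leq2\pi(\psi^2)+8\omega\,\En(\psi)\leq6\varepsilon .
\]
Thus $\pi(\chi<\frac12)\leq8\varepsilon$. Also $\pi(v<-r)\leq\varepsilon^2$ by \eqref{eq:level}. The set $U:=\{x:\pi_x>0,\ \chi_x\geq\frac12,\ v_x\geq-r\}$ therefore satisfies the first part of \eqref{eq:prune}.

Wherever $\chi_x>0$ it is feasible to decrease $\chi_x$, so optimality gives $2\omega(L\chi)_x\leq\pi_x\chi_x$ there. Expanding the square on each edge gives the standard ground-state identity
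\[
\En(\chi f)=\sum_ew_e\chi_{e^-}\chi_{e^+}(f_{e^-}-f_{e^+})^2+\sum_xf_x^2\chi_x(L\chi)_x .
\]
High edges do not contribute to the first sum, so $\En(\chi f)\leq\En_0(f)+\pi(\chi^2f^2)/(2\omega)$. Subtract a constant from $f$ so that $\pi(\chi f)=0$. Then \eqref{eq:poincare} yields $\pi(\chi^2f^2)\leq\omega\En_0(f)+\frac12\pi(\chi^2f^2)$. As $\chi^2\geq\frac14$ on $U$, the second part of \eqref{eq:prune} follows.

\emph{Step 2: extension of the paths.} Let $\pi_U$ be $\pi$ conditioned on $U$. For a vector $\nu$ supported on $U$ define
\[
\nu^\circ:=\nu-\Big(\sum_x\nu_x\Big)\pi_U,\qquad H\nu:=B_0(B_0'B_0)^\dagger\nu^\circ .
\]
The entries of $\nu^\circ$ sum to zero, and $\sum_U(\nu_x^\circ)^2/\pi_x\leq\sum_U\nu_x^2/\pi_x$. By \eqref{eq:prune} and the Cauchy--Schwarz inequality, $(f'\nu^\circ)^2\leq8\omega\lVert B_0f\rVert^2\sum_U\nu_x^2/\pi_x$ for all $f$. In particular $\nu^\circ$ is orthogonal to the null space of $B_0$. Taking $f=(B_0'B_0)^\dagger\nu^\circ$, we find that $H\nu$ is supported on the low edges and satisfies
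\begin{equation}\label{eq:H}
B'H\nu=\nu^\circ,\qquad \lVert H\nu\rVert^2\leq8\omega\sum_{x\in U}\nu_x^2/\pi_x .
\end{equation}
Let $\mathcal A:=\{T\in U\}$ and $\bar a:=\Ep(F\mid\mathcal A)$. On $\mathcal A$ put $Z:=F+H\mathbf e_T-\bar a$. Then
\[
B'Z=(\mathbf e_i-\mathbf e_T)+(\mathbf e_T-\pi_U)-(\mathbf e_i-\pi_U)=0 .
\]
Let $I_0$ be the indicator that both paths end in $U$ and share a high edge, and set
\[
Q:=\Ep(I_0Z\tilde Z').
\]
This matrix is symmetric and $M_BQM_B=Q$. It expands as
\[
Q=Q_1+Q_2+Q_2'+Q_3-z\bar a'-\bar az'+\Ep(I_0)\,\bar a\bar a',
\]
where $z:=\Ep[I_0(F+H\mathbf e_T)]$ and
\[
Q_1:=\Ep(I_0F\tilde F'),\qquad Q_2:=\Ep[I_0F(H\mathbf e_{\tilde T})'],\qquad Q_3:=\Ep[I_0(H\mathbf e_T)(H\mathbf e_{\tilde T})'] .
\]
On $\mathcal A$ we have $\ell\leq2r$. So Lemma~\ref{lem:paths}(ii) gives $\Ep(I_0\mid\Gamma)\leq2r$ and $\Ep I_0\leq r$.

\emph{Step 3: the leading term.} As in \eqref{eq:frob}, $\Fr{Q_1}^2\leq\Ep(I_0\ell\tilde\ell)\leq4r^3$. For every edge, $0\leq(Q_1)_{ee}\leq a_e^2$. For a high edge,
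\[
(Q_1)_{ee}=[\Ep(\one_{\mathcal A}F_e)]^2\geq a_e^2-2a_e\Ep(\one_{\mathcal A^c}F_e).
\]
By \eqref{eq:level}, $\Ep|v_T|\leq\varepsilon r$. Therefore $\sum_ea_e\Ep(\one_{\mathcal A^c}F_e)=\Ep(\one_{\mathcal A^c}\ell)\leq10\varepsilon r$, and
\[
\sum_{e\text{ low}}a_e^2=\Ep\sum_{e\in\Gamma,\ e\text{ low}}(v_{e^-}-v_{e^+})\leq\zeta+\Ep|v_T|\leq5\varepsilon r .
\]
Hence $\sum_e|(Q_1)_{ee}-a_e^2|\leq25\varepsilon r$.

\emph{Step 4: the remaining terms.} Let $g$ range over the high edges that have a positive probability $b_g$ of being the first shared edge. Conditional on that event, let $f_g$ be the mean of $\one_{\mathcal A}F$ and let $\nu_g$ be the mean of $\one_{\mathcal A}\mathbf e_T$. By Lemma~\ref{lem:paths}(iii),
\[
Q_2=\sum_gb_gf_g(H\nu_g)',\qquad Q_3=\sum_gb_g(H\nu_g)(H\nu_g)',
\]
and $\sum_gb_g(\nu_g)_x^2\leq\Pp(T=\tilde T=x)=\pi_x^2$. The matrix $Q_3$ is positive semi-definite, so \eqref{eq:H} gives
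\[
\Fr{Q_3}\leq\Dg{Q_3}=\sum_gb_g\lVert H\nu_g\rVert^2\leq8\omega=8\varepsilon^2r .
\]

The diagonal of $Q_2$ involves only the restrictions $f_g^0$ of the $f_g$ to the low edges. These edges come after $g$ on each path. Lemma~\ref{lem:paths}(iii) thus gives $\sum_gb_g\lVert f_g^0\rVert^2\leq\Ep(F'\tilde F)=r$, and
\[
\Dg{Q_2}\leq\sum_gb_g\lVert f_g^0\rVert\,\lVert H\nu_g\rVert\leq\sqrt{8\omega r}\leq3\varepsilon r .
\]
For a unit vector $x\in\mathbb R^m$ we have $(x'F)^2\leq\ell\sum_{e:a_e>0}F_ex_e^2/a_e$, and the last sum has mean at most one. By Jensen's inequality and Lemma~\ref{lem:paths}(ii),
\[
\sum_gb_g(x'f_g)^2\leq\Ep\big[I\one_{\mathcal A}(x'F)^2\big]\leq\Ep\big[\one_{\mathcal A}\,\ell\,(x'F)^2\big]\leq4r^2 .
\]
So the matrix with columns $\sqrt{b_g}f_g$ has spectral norm at most $2r$. The matrix with columns $\sqrt{b_g}H\nu_g$ has Frobenius norm at most $\sqrt{8\omega}$. Hence $\Fr{Q_2}\leq2r\sqrt{8\omega}\leq r^{3/2}$.

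Finally, $\Pp(\mathcal A)\geq\frac12$ gives $\lVert\bar a\rVert\leq2\sqrt r$. Entrywise, $0\leq\Ep(I_0F)\leq2ra$ and $0\leq\Ep(I_0\mathbf e_T)\leq2r\pi$. So $\lVert z\rVert\leq2r^{3/2}+2r\sqrt{8\omega}\leq3r^{3/2}$ by \eqref{eq:H}. The three rank-one terms in $Q$ are therefore $O(r^2)$ in both $\Fr\cdot$ and $\Dg\cdot$. Collecting the bounds gives $r\,\delta(Q)\leq C(r^{3/2}+\varepsilon r)$. \qed

\paragraph{PROOF OF COROLLARY \ref{cor:degree} (DEGREE NORMALIZATION)}\mbox{}\newline
Let $\nu_j:=A_{ij}/d_i$, a probability vector. Then $1\leq\sum_j\nu_j^2/\pi_j=\vol/(d_ih_i)$, so $\vol\geq d_ih_i$ and $\omega\leq1/(\lambda_2d_ih_i)$. We also need
\begin{equation}\label{eq:rbounds}
\frac1{2\sqrt{d_i}}\leq\sqrt r\leq\frac1{\sqrt{d_i}}+\frac1{\sqrt{\lambda_2d_ih_i}},
\end{equation}
a version of \citet[Theorem~2]{JW}. To see it, note that $\sqrt r=\max\{c'f:\En(f)\leq1\}$. The choice $f=\mathbf e_i/\sqrt{d_i}$ gives the lower bound, as $\pi_i\leq\frac12$. For the upper bound, the Cauchy--Schwarz inequality and \eqref{eq:poincare} give $(f_i-\nu'f)^2\leq\En(f)/d_i$ and $(\nu'f-\pi'f)^2\leq\omega\En(f)\sum_j\nu_j^2/\pi_j=\En(f)/(\lambda_2d_ih_i)$.

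It follows that $\omega/\sqrt r\leq2/(\lambda_2h_i\sqrt{d_i})$ and $\omega/r\leq4d_i/(\lambda_2\vol)$. Insert these bounds and \eqref{eq:rbounds} in Theorems~\ref{thm:level} and~\ref{thm:student}. \qed

\paragraph{PROOF OF THEOREM \ref{thm:sharp} (SHARPNESS)}\mbox{}\newline
(i) Join two vertices by $N$ edges of unit weight, and let the errors be independent symmetric signs. The estimation error is zero with probability $\binom N{N/2}2^{-N}\asymp N^{-1/2}$. So $t_Q$ has an atom of at least this size, and $\dist(t_Q)$ is at least half of it.

\medskip\noindent
(ii) Let $J:=\lfloor N^3/k^4\rfloor$, so that $1\leq J\leq N$. Start from a complete graph on $i$ and $N$ other vertices, called the core. To each of $J$ distinct core vertices $o_1,\dots,o_J\neq i$, attach a separate complete graph on $k$ vertices by a single edge, called a bridge. Then $d_i=N$, $N\leq h_i\leq N+1$ and $\vol\asymp N^2$. Each attached clique has $\pi$-mass $q:=(k(k-1)+1)/\vol\asymp k^2/N^2$, with $q\leq\frac14$ and $Jq^2\asymp1/N$.

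Taking for $f$ in \eqref{eq:poincare} the indicator of one attached clique gives $\omega\geq q(1-q)$. For the reverse bound, take any $f$ and let $\bar f$ be its unweighted mean on the core. Let $\En_{\rm core}$ and $\En_j$ be the contributions to $\En(f)$ of the core and of the $j$th clique, and let $\Delta_j$ be the increment of $f$ across the $j$th bridge. Then $\sum_{x\in\text{core}}(f_x-\bar f)^2=\En_{\rm core}/(N+1)$. For $x$ in the $j$th clique,
\[
(f_x-\bar f)^2\leq3\big(\En_j+\Delta_j^2+(f_{o_j}-\bar f)^2\big).
\]
Summing gives $\sum_xd_x(f_x-\bar f)^2\leq(1+3k^2)\En(f)$. Thus $\omega\asymp k^2/N^2$ and $\lambda_2\asymp k^{-2}$.

Next, send the mass $\pi_x$ from $i$ to each vertex $x$ along the shortest path. This gives a solution of $B'a=c$ with squared norm at most $2/N+4Jq^2$. Together with \eqref{eq:rbounds}, it shows that $r\asymp1/N$. Summing $B'a=c$ over an attached clique shows that the least-squares weight on each bridge is $a_e=q$. With $b_e:=a_e/\sqrt r\in[0,1]$ we obtain
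\[
1\geq\Lambda:=\sum_eb_e^3\geq Jq^3/r^{3/2}\asymp k^2/N^{3/2}.
\]
Let the $u_e+1$ be independent Poisson variables with mean one. For $0\leq t\leq1$,
\[
\E\sin(tW)=-\exp\Big(\sum_e(\cos tb_e-1)\Big)\sin\Big(\sum_e(tb_e-\sin tb_e)\Big)\leq-\frac{t^3\Lambda}{14\sqrt{\mathrm e}},
\]
because $\sum_eb_e^2=1$ and $x^3/7\leq x-\sin x\leq x^3/6$ on $[0,1]$. Fix a smooth probability density $\gamma$ with compact support in $(0,1)$, and let $\varphi(x):=\int\sin(tx)\gamma(t)\,dt$. This is an odd Schwartz function, so it has mean zero under the normal law. Integration by parts gives $|\E\varphi(W)|\leq\dist(W)\int|\varphi'|$. By the last display, $|\E\varphi(W)|$ is at least an absolute constant times $\Lambda$. This proves (ii).

\medskip\noindent
(iii) Consider two ways of generating the data. In the first, $\alpha=0$, the error on each bridge is a sum of two independent symmetric signs, and all other errors are single symmetric signs. Then $s^2=r+Jq^2$. In the second, all errors are single symmetric signs, so that $s^2=r$. The effects are zero on the core and equal to an independent symmetric sign on each attached clique, and are then shifted so that $\pi'\alpha=0$. Every realization has $\max_x|\alpha_x|\leq2$.

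The vector $y$ has the same law in both cases. Under this law, a uniformly consistent estimator would satisfy both $\hat s^2/(r+Jq^2)\overset{p}{\to}1$ and $\hat s^2/r\overset{p}{\to}1$. This is impossible, since $Jq^2\asymp r$. \qed

\end{document}
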